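\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathcal B}
\newcommand{\lsup}{\varlimsup_{n\to\infty}}
\newcommand{\linf}{\varliminf_{n\to\infty}}

\begin{document}

\title[Divergence of symmetric Birkhoff sums]{Divergence rates for symmetric Birkhoff sums and the growth of the normalizing sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an infinite ergodic system, the ratio of the lower to the upper limit of normalized symmetric Birkhoff sums is less than $0.5792$. It is also at most $2^{-s}$, where $s$ is the growth exponent of the normalizing sequence, and this is optimal for every $s\in[0.97,1]$. In particular, the best universal constant exceeds $1/2$.
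\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\BB,m,T)$ be an invertible, conservative, ergodic, measure preserving transformation of a standard $\sigma$-finite space with $m(X)=\infty$. We call it an \emph{infinite ergodic system}. For $0\le f\in L_1(X,m)$ with positive integral, put
\[
S_n(f):=\sum_{k=0}^{n-1}f\circ T^k,\qquad \Sigma_n(f):=\sum_{|k|<n}f\circ T^k .
\]
Aaronson's theorem \cite[Theorem 2.4.2]{Aa} says that, whatever the constants $a_n>0$,
\begin{equation}\label{eq:Aar}
\linf\frac{S_n(f)}{a_n}=0\ \text{ a.e.}\quad\text{or}\quad\lsup\frac{S_n(f)}{a_n}=\infty\ \text{ a.e.}
\end{equation}
The symmetric sums $\Sigma_n(f)$ can escape this dichotomy, as examples in \cite{MS,AKW} show. When $a_n\to\infty$ and
\begin{equation}\label{eq:hyp}
0<\linf\frac{\Sigma_n(f)}{a_n}<\infty\quad\text{a.e.},
\end{equation}
their divergence is measured by
\[
\rho(T,a):=\frac{\linf\Sigma_n(f)/a_n}{\lsup\Sigma_n(f)/a_n}\in[0,1],
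\]
which is a.e.\ constant and independent of $f$. Aaronson, Kosloff and Weiss \cite{AKW} proved that $\rho(T,a)<1$, and Kosloff \cite{K} obtained the universal bound $\rho(T,a)\le 10001/10002$. The value $1/2$ occurs in \cite[Theorem 5]{AKW}, with $a_n/n$ slowly varying, and is the natural candidate for the best bound.

We prove a bound which depends on the growth of $a_n$. Let $s_0=0.7878\ldots$ be the solution of
\[
2^{-s_0}+3^{-s_0}=1 .
\]

\begin{thm}\label{thm:main}
Suppose that an infinite ergodic system and a sequence $a_n\to\infty$ satisfy \eqref{eq:hyp}, and let $s:=\lsup\frac{\log a_n}{\log n}$. Then
\[
\rho(T,a)\le 2^{-\max\{s,\,s_0\}}<0.5792 .
\]
\end{thm}

For $s=1$ the bound is $1/2$, and the examples just mentioned attain it. It remains optimal on an interval of exponents.

\begin{thm}\label{thm:sharp}
For every $s\in[0.97,1)$ there are an infinite ergodic system and a sequence $a_n\asymp n^s$ which satisfy \eqref{eq:hyp} and $\rho(T,a)=2^{-s}$.
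\end{thm}

\begin{cor}\label{cor:best}
The supremum $\rho_*$ of $\rho(T,a)$ over all systems and sequences as in Theorem \ref{thm:main} is attained, and $0.5105<\rho_*<0.5792$.
\end{cor}

Thus the candidate $1/2$ is wrong. We identify $\rho_*$ with the extremal constant of a problem about measures on the line, but we do not determine its exact value.

\begin{rem}
For a boundedly rationally ergodic $T$ with return sequence $a_n(T)$, let $\underline\beta\le1\le\overline\beta$ be the lower and upper limits of $\Sigma_n(f)/(2a_n(T)\int f\,dm)$. It is shown in \cite{K} that $\overline\beta-\underline\beta\ge1/5000$. Theorem \ref{thm:main} gives $\overline\beta-\underline\beta\ge1-2^{-\max\{s,s_0\}}>0.42$. We do not decide whether $\overline\beta-\underline\beta\ge1/2$ always holds, as it does in the examples of \cite{AKW}.
\end{rem}

As in \cite{AKW,K}, we argue on a single orbit. We regard its return times to a set as a fractal at large scales, a point of view found in Bedford and Fisher \cite{BF}, and pass to tangent measures in the manner of Preiss \cite{P}. The factor $2^{-s}$ comes from the endpoints of gaps, as it does in the density theory of linear sets; compare Feng \cite{Fe}. The estimate of gaps against the intervals separating them is modelled on Newhouse's thickness \cite{N}.

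Sections \ref{sec:upper} and \ref{sec:example} treat the problem on the line. Section \ref{sec:transfer} connects it with transformations, and Section \ref{sec:proofs} completes the proofs. We end with an application to horocyclic flows.

\subsubsection*{Notation}
\begin{itemize}
\item $B(y,r):=[y-r,y+r]$, and $|I|$ is the length of an interval $I$.
\item $a_n\asymp b_n$ means that $a_n/b_n$ is eventually bounded away from $0$ and $\infty$.
\item The support of a measure $\nu$ on $\RR$ is denoted by $K$. A \emph{gap} is a component of $\RR\setminus K$, possibly unbounded.
\end{itemize}

\section{Preliminaries}

\subsubsection*{The ratio ergodic theorem}
Let $a_n\to\infty$ and $0<m(A)<\infty$. Since $|\Sigma_n(1_A)\circ T-\Sigma_n(1_A)|\le1$, the upper and lower limits of $\Sigma_n(1_A)/a_n$ are invariant, and so a.e.\ constant. Hopf's theorem, applied to $T$ and $T^{-1}$, gives $\Sigma_n(f)/\Sigma_n(1_A)\to\int f\,dm/m(A)$ a.e. Hence \eqref{eq:hyp} and $\rho(T,a)$ do not depend on $f$. Taking $f=1_A$ in \eqref{eq:hyp} shows that $a_n=O(n)$, so $s\le1$.

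\subsubsection*{Almost uniform measures}
Let $\rho>1/2$. A nonzero, nonatomic Radon measure $\nu$ on $\RR$ is \emph{$\rho$-uniform} if
\[
\rho\,\nu(B(y,r))\le\nu(B(z,r))\qquad\text{for all }y,z\in K\text{ and }r>0 .
\]
It is \emph{one sided} if $\min K=0$. Note that $K$ has no isolated points.

For a compact interval $J$ with midpoint $c$, set
\[
r(J):=\tfrac12|J|+\operatorname{dist}(c,K).
\]
This is the least radius of a ball which is centered in $K$ and contains $J$. It is continuous and monotone in $J$, and $|J|/2\le r(J)\le|J|$ if $J$ meets $K$. The next lemma will also be used with left and right interchanged.

\begin{lem}\label{lem:half}
Let $\nu$ be $\rho$-uniform and let $J=[x,z]$, with $x\in K$ and $\nu(J)>0$.
\begin{enumerate}
\item[(i)] The left half of $J$ has mass $\nu[x,x+r(J)]$.
\item[(ii)] If $\nu[x-r(J),x]=0$, this mass is at least $\rho\,\nu(J)$.
\item[(iii)] If $z\in K$ and $\nu[x-t,x]=\nu[z,z+t]=0$, then $t<r(J)$.
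\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $x+r(J)=c+\operatorname{dist}(c,K)$. For (ii), compare $B(x,r(J))$ with a ball of the same radius which is centered in $K$ and contains $J$. If (iii) failed, both halves of $J$ would have mass at least $\rho\,\nu(J)>\nu(J)/2$.
\end{proof}

\begin{lem}\label{lem:growth}
If a $\rho$-uniform measure has a gap of length at least $2^nt$, then
\[
\nu(B(y,2^nt))\le\rho^{-n-2}\,\nu(B(y,t))\qquad\text{for all }y\in K.
\]
\end{lem}

\begin{proof}
Let $x$ be an endpoint of the gap. By Lemma \ref{lem:half}(ii), $\nu(B(x,u))\ge\rho\,\nu(B(x,2u))$ whenever $2u\le2^nt$. Apply this $n$ times, and compare the centers $x$ and $y$ at the radii $t$ and $2^nt$.
\end{proof}

Put $\sigma:=\log_2(1/\rho)<1$. For a one sided $\rho$-uniform measure, Lemma \ref{lem:growth} provides $c>0$ such that, for all $y\in K$,
\begin{equation}\label{eq:power}
\nu(B(y,t))\ge c\,t^\sigma\quad(t\le1),\qquad \nu(B(y,t))\le c^{-1}t^\sigma\quad(t\ge1).
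\end{equation}
By the first inequality, a bounded part of $K$ is covered by $O(t^{-\sigma})$ balls of radius $t$. So $K$ is Lebesgue null. Moreover,
\begin{equation}\label{eq:annulus}
K\cap(R,2R]\ne\emptyset\qquad\text{for all }R>0,
\end{equation}
since otherwise the convex hull of $K\cap[0,R]$ would violate Lemma \ref{lem:half}(iii). In particular $\nu(\RR)=\infty$.

\section{A universal bound for almost uniform measures}\label{sec:upper}

\begin{thm}\label{thm:geom}
If a one sided $\rho$-uniform measure exists, then $\rho\le2^{-s_0}$.
\end{thm}

In this section $s:=s_0$ and $p:=1/s_0$. We assume that $\nu$ is such a measure with $\rho>2^{-s}$. Thus $\sigma<s$ and $1-\rho<3^{-s}$. We shall choose an interval which is as light as possible for its length, and show that its lighter half cannot be filled.

The \emph{core} of a compact interval of positive mass is its smallest closed subinterval with the same mass. Let $x$ be an endpoint of a gap $G$, and let $I$ be a nondegenerate compact interval which starts at $x$ and extends away from $G$. We call $I$ an \emph{arm} based at $x$ if its core $J$ satisfies $r(J)\le|G|$. This is automatic when $|I|\le|G|$. Shortening an arm while keeping its base gives an arm.

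\begin{lem}\label{lem:extremal}
The quotient $|I|/\nu(I)^p$ attains a maximum on the arms whose cores lie in $[0,1]$.
\end{lem}

\begin{proof}
The interval $[0,1]$ is such an arm. If $I$ is one, with base $x$ and core $J$, then Lemma \ref{lem:half} and \eqref{eq:power} give
\[
|I|<|J|+r(J)\le3r(J),\qquad \nu(I)\ge\nu(B(x,r(J)))\ge c\,r(J)^\sigma .
\]
As $\sigma p<1$, the quotient tends to $0$ with $r(J)$. So only finitely many bases need be considered. For a fixed base, the core is left continuous as a function of $|I|$. Hence the permitted lengths form a bounded interval $(0,t]$. On it the quotient is continuous and tends to $0$ at $0$.
\end{proof}

Make an affine change of variable and multiply $\nu$ by a constant, so that a maximizing arm is $[0,1]$, is based at $0$, and has mass $1$. Write its core as $[0,\ell]$ and put $g:=1-\ell\ge0$. Then
\begin{equation}\label{eq:arm}
|I|\le\nu(I)^p\qquad\text{for every arm $I$ with core in }[0,\ell].
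\end{equation}

\begin{lem}\label{lem:fill}
Let $G\subset[0,\ell]$ be a gap, and let $I\subset[0,\ell]$ be an interval which starts at an endpoint of $G$ and extends away from $G$. If no gap meeting $I$ is longer than $G$, then $|I|\le\frac32\nu(I)^p$.
\end{lem}

\begin{proof}
Let $J$ be the interval between two gaps in $[0,\ell]$, both of length at least $t$. By Lemma \ref{lem:half}(iii) and (i), each half of $J$ has at least the mass of an arm of length $t$. Hence \eqref{eq:arm} gives
\begin{equation}\label{eq:between}
t\le(\nu(J)/2)^p .
\end{equation}

Set $C:=1/(2^p(2^p-2))$. We claim that finitely many gaps in $J$, each of length at most $t$, have total length at most $C\nu(J)^p$. We argue by induction on their number. A longest one divides $J$ into parts of masses $w_1\le w_2$. By \eqref{eq:between} and convexity, its length is at most
\[
(w_1/2)^p=C(2^p-2)w_1^p\le C\big((w_1+w_2)^p-w_1^p-w_2^p\big).
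\]
The induction hypothesis applies to both parts, and the claim follows.

Now take finitely many gaps meeting $I$. Let $G_1$ be a longest one, and let $v_1$ be the mass between $G$ and $G_1$. Then $G_1$ and the chosen gaps between $G$ and $G_1$ have total length at most $(2^{-p}+C)v_1^p$. Repeat this with the remaining gaps, starting from $G_1$. The resulting masses satisfy $\sum v_i\le\nu(I)$, so the total length is at most $(2^{-p}+C)\nu(I)^p$. Since $2^p>2.4$, we have $2^{-p}+C<3/2$. As $K$ is Lebesgue null, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
By Lemma \ref{lem:half}(ii),
\begin{equation}\label{eq:light}
\nu[\ell/2,\ell]\le1-\rho<3^{-s}.
\end{equation}
By parts (iii) and (i) of that lemma, $\nu[\ell-g,\ell]\le\nu[\ell/2,\ell]$. If $g>0$ then $[\ell-g,\ell]$ is an arm, so in all cases
\begin{equation}\label{eq:g}
g^s\le\nu[\ell-g,\ell]<3^{-s}.
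\end{equation}
Thus $g<1/3$, and the interval $M:=[\ell/2,\ell-g]$ is nondegenerate. Let $G=(a,b)$ be a longest gap meeting $M$. Put $J:=[b,\ell]$ and $w:=\nu(J)$. Then $0<w<3^{-s}$.

\emph{Case 1: $r(J)\le g$.} Then $[a,\ell]$ is an arm based at $\ell$, so $g<\ell-a\le w^p$. Let $v:=\nu[\ell/2,a]$, with $v=0$ if $a\le\ell/2$. Lemma \ref{lem:fill} gives $a-\ell/2\le\frac32v^p$. By \eqref{eq:light},
\[
1=\ell+g\le2\big(w^p+\tfrac32v^p\big)+w^p\le3(w+v)^p<1,
\]
which is absurd.

\emph{Case 2: $r(J)>g$.} Then $b<\ell-g$. Let $t:=\max\{\ell-g-b,\,g\}$ and $I:=[b,b+t]$. If $g>\ell-g-b$, then $[\ell-g,b+g]$ has the same midpoint as $J$ and has radius $g-|J|/2<r(J)-|J|/2$. It therefore lies in a single gap, and this gap meets $M$. So for either value of $t$, Lemma \ref{lem:fill} applies to $I$, and $\nu(I)=\nu[b,\ell-g]$. Together with \eqref{eq:g} this yields
\[
w\ge\big(\tfrac23t\big)^s+g^s\ge\big(\tfrac23(t+2g)\big)^s .
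\]
To check the second inequality, scale so that $t+2g=1$. The middle expression is then concave in $g\in[0,1/3]$. It equals $(2/3)^s$ at both endpoints, because $2^{-s}+3^{-s}=1$.

It follows that $1-b=(\ell-g-b)+2g\le\frac32w^p$. Also $[0,b]$ is an arm of mass $1-w$. Hence
\[
1\le(1-w)^p+\tfrac32w^p .
\]
The right side is strictly convex in $w$, and equals $1$ at $w=0$ and at $w=3^{-s}$. This contradicts $0<w<3^{-s}$.
\end{proof}

\section{Almost uniform measures with constant $2^{-s}$}\label{sec:example}

\begin{thm}\label{thm:example}
For each $s\in[0.97,1)$ there is a nonatomic measure $\nu$ on $[0,\infty)$ such that $F(t):=\nu[0,t]$ is comparable to $t^s$ and
\[
F(r)\le\nu(B(y,r))\le F(2r)=2^sF(r)\qquad(y\in K,\ r>0).
\]
In particular, $\nu$ is one sided and $2^{-s}$-uniform.
\end{thm}

The measure will have exactly the distribution function $F$ near both ends of every gap. We first construct it, and then prove the two inequalities in four lemmas.

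\subsubsection*{Parameters}
Write $p:=1/s=1+\varepsilon$, so that $0<\varepsilon\le3/97$. Let
\[
k:=\lceil3/\varepsilon\rceil\ge97,\qquad q:=2^{1/k},\qquad\xi:=q^s .
\]
Then $q^3\le2^\varepsilon$ and $q<1.0072$. A \emph{block} of mass $W$ is a closed interval of length $qW^p$. For $i\in\ZZ$ let $w_i:=\xi^{i+1}-\xi^i$ and $b_i:=qw_i^p$. Define $\gamma$, which does not depend on $i$, by
\[
(1+\gamma)b_i=q^{i+1}-q^i .
\]
The mean value theorem, applied to $q-1=\xi^p-1$, gives
\[
q^{-1}p\,(\xi-1)^{-\varepsilon}\le1+\gamma\le p\,(\xi-1)^{-\varepsilon}.
\]
We have $k/0.7\le(\xi-1)^{-1}\le pk/\log2\le4.51/\varepsilon$ and $p\ge2.67^\varepsilon$. Therefore
\begin{equation}\label{eq:gamma}
(3k)^\varepsilon\le1+\gamma\le(1+\varepsilon)(4.51/\varepsilon)^\varepsilon<1.203 ,
\end{equation}
where the last expression in $\varepsilon$ is increasing and is evaluated at $3/97$.

\subsubsection*{The construction}
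The \emph{children} of the half line $[0,\infty)$ are the blocks $[q^i,q^i+b_i]$, $i\in\ZZ$. We now define the children of a block $[0,\ell]$ of mass $W$. Those of other blocks are obtained by translation.

Let $L:=(W/2)^p$, choose $j$ with $q^{j+1}\le L<q^{j+2}$, and let $U$ be the least integer power of $q$ with $U\ge\ell/3$. Since $\ell/2=2^\varepsilon qL$,
\begin{equation}\label{eq:L}
q^4L\le\ell/2,\qquad L>0.4859\,\ell,\qquad q^j>0.47\,\ell,\qquad U<0.3358\,\ell .
\end{equation}
Put $w_*:=W/2-\xi^j$ and $b_*:=qw_*^p$. Then $w_*=\tau w_j$ with $1\le\tau<1+\xi$, and
\begin{equation}\label{eq:star}
b_{j-1}<b_*<2.1\,b_{j-1},\qquad L-q^j\le(1+\gamma)b_*\le2.1(q-1)q^j .
\end{equation}
Here the bound on $L-q^j$ is the convexity inequality $(1+\tau u)^p-1\le\tau^p((1+u)^p-1)$ with $u=\xi-1$.

The children are placed symmetrically about $\ell/2$ and accumulate at $0$ and $\ell$. From left to right their masses are
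\[
\ldots,w_{j-2},\,w_{j-1},\,w_*,\,w_*,\,w_{j-1},\,w_{j-2},\ldots,
\]
which sum to $W$. In the left half, the child of mass $w_i$ is followed by a gap of length $\gamma b_i$ if $q^i<U$, and of length $\gamma'b_i$ otherwise. The central gap has length $\gamma'b_*$. The number $\gamma'$ is determined by
\begin{equation}\label{eq:fit}
U+\frac{1+\gamma'}{1+\gamma}(q^j-U)+\Big(1+\frac{\gamma'}2\Big)b_*=\frac\ell2 .
\end{equation}
We claim that $\gamma<\gamma'<1/3$. At $\gamma'=\gamma$, the left side of \eqref{eq:fit} is at most $q^j(1+2.1(q-1))\le q^{j+3}<\ell/2$. At $\gamma'=1/3$, by \eqref{eq:gamma}--\eqref{eq:star}, it is at least
\[
U+1.108(L-U)-b_*/6>(1.108\cdot0.4859-0.108\cdot0.3358-0.0013)\,\ell>\ell/2 .
\]
This proves the claim. So in every block, and in the half line:
\begin{itemize}
\item[(P)] The lengths of two consecutive children differ by a factor of at most $2.1$. The gap separating them is between $\gamma$ and $1/3$ times as long as the shorter one.
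\end{itemize}

Iterate the rule, and spread the mass of each block of generation $n$ uniformly over that block. A child has at most half the mass of its parent block, so the distribution functions converge locally uniformly. This defines a nonatomic measure $\nu$ on the half line, and likewise a symmetric measure, also written $\nu$, on any block. Let $F_W$ be its distribution function on the block $[0,\ell]$ of mass $W$.

The rule is invariant under multiplying lengths by $q$ and masses by $\xi$, and $F(q^i)=\xi^i$. Hence
\begin{equation}\label{eq:F}
F(2t)=2^sF(t),\qquad(t/q)^s\le F(t)\le(qt)^s,\qquad F_W=F\ \text{ on }[0,\ell/3].
\end{equation}
In the left half of $[0,\ell]$, the left endpoints of the children are
\begin{equation}\label{eq:shift}
x_i=q^i+\kappa\,(q^i-U)_+\quad(i\le j),\qquad\kappa:=\frac{\gamma'-\gamma}{1+\gamma}\in(0,\tfrac13),
\end{equation}
where $x_j$ belongs to the child of mass $w_*$.

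\begin{lem}\label{lem:profile}
We have $F_W\le F$ on $[0,\ell]$. The function $\phi(u):=F_W(u\ell)/W$ satisfies $|\phi(u)-u|\le0.02$ and $\phi(u)\ge0.96u$ on $[0,1]$.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, $x_i/q^i$ is nondecreasing, so $\xi^i/x_{i+1}$ is nonincreasing. For $t\in[x_i,x_{i+1}]$ with $i<j$, this gives $F_W(t)/t\ge\xi^i/x_{i+1}\ge2\xi^{j-1}/\ell$. The last bound also holds on $[x_j,\ell/2]$, where $F_W\ge\xi^j$. Since $2\xi^{j-1}>\xi^{-3}W\ge2^{s-1}W$, we obtain
\begin{equation}\label{eq:phi}
\phi(u)\ge2^{s-1}u\qquad(0\le u\le1/2).
\end{equation}

On $[0,x_j]$ we have $F_W\le F$, because the children there are those of the half line, moved to the right. Next, \eqref{eq:L}--\eqref{eq:fit} give $x_j\ge q^4L-2.5(q-1)L\ge qL$. Thus $F_W(t)\le L^s\le(t/q)^s\le F(t)$ on $[x_j,\ell/2]$. Finally, for $u\le1/2$, convexity and \eqref{eq:phi} give
\[
1-(1-u)^s\le(2-2^{1-s})u\le2^{s-1}u\le\phi(u)=1-\phi(1-u).
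\]
Hence $F_W(t)\le W(t/\ell)^s=(t/q)^s\le F(t)$ on $[\ell/2,\ell]$.

For $u\le1/2$ we now have $\phi(u)\le(q^2u)^s\le1.0145(u+0.012)<u+0.02$. The remaining assertions follow from this, \eqref{eq:phi} and symmetry.
\end{proof}

\begin{lem}\label{lem:far}
Let $J$ be a block or the half line. Let $I\subset J$ be an interval such that the mass of $J$ on each side of $I$ is at least $\nu(I)$. If $I$ meets at least two children of $J$ in positive mass, then $\nu(I)\le F(|I|)$.
\end{lem}

\begin{proof}
Let $n\ge2$ be the number of these children. Describe positions by the mass separating them from the nearer end of $J$. In these coordinates, the children in either half are separated at powers of $\xi$. If $J$ is the half line, or $I$ lies in one half of $J$, then $I$ occupies part of a range $[z,2z]$. Otherwise it occupies two ranges $[z_1,W/2]$ and $[z_2,W/2]$, with $z_1\le z_2$ and $2z_1+z_2\ge W$. Then $z_1\ge W/4$ and $z_1z_2\ge W^2/9$. In all cases
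\[
n\le pk\log_2(9/4)+4\le5k/4,
\]
and the lengths of the $n$ children differ by a factor of at most $2.1\cdot2^pq<5$.

The lengths of children increase away from the ends of $J$. By (P), the $n-1$ gaps between our children therefore have total length at least $\gamma$ times the combined length of all these children except a longest one. This is at least $\gamma\theta_n$ times the combined length of all $n$, where
\[
\theta_2:=\frac1{3.1},\qquad\theta_n:=\frac{n-1}{n+4}\quad(n\ge3).
\]
We claim that $(3k)^{\theta_n}\ge1.6n$. For $n=2,3,4$ this follows from $3k\ge291$. On $[4,5k/4]$, $\theta_n$ is a concave function of $\log n$, so it remains to check $n=5k/4$. There the claim follows from $4k^{-1}\log(3k)<\log1.5$.

Let $t_1,\ldots,t_n$ and $v_1,\ldots,v_n$ be the lengths and masses of the parts of the children in $I$. Each part contains an endpoint of its child, so $v_i\le F(t_i)\le(qt_i)^s$ by Lemma \ref{lem:profile}. By convexity, $\sum t_i\ge q^{-1}n^{-\varepsilon}\nu(I)^p$. Using $1+\gamma\theta_n\ge(1+\gamma)^{\theta_n}$ and \eqref{eq:gamma}, we get
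\[
|I|\ge(1+\gamma\theta_n)\sum t_i\ge q^{-1}\big((3k)^{\theta_n}/n\big)^\varepsilon\nu(I)^p\ge q^{-1}1.6^\varepsilon\nu(I)^p\ge q\,\nu(I)^p .
\]
Thus $\nu(I)\le(|I|/q)^s\le F(|I|)$.
\end{proof}

\begin{lem}\label{lem:upper}
Every bounded interval $I$ satisfies $\nu(I)\le F(|I|)$. In particular, $F$ is subadditive.
\end{lem}

\begin{proof}
Put $\Delta(I):=\nu(I)-F(|I|)$. Let $\omega(\lambda)\in[0,\lambda^s]$ be the supremum of $\Delta$ over all subintervals of blocks of length at most $\lambda$. It suffices to prove $\omega(\lambda)\le\omega(\lambda/2)$. Indeed, this forces $\omega=0$, and by \eqref{eq:F} every bounded part of the half line is reproduced in a block.

Let $I=[u,u+t]$ lie in the block $[0,\ell]$, where $\ell\le\lambda$. By symmetry we may assume that $u\le\ell-u-t$.

Suppose first that $u\ge t$. If $u\le\ell/3$, then $\nu(I)\le F(2u)-F(u)\le F(u)=F_W(u)$. If $u>\ell/3$, the mass on each side of $I$ is at least $F(\ell/3)\ge3^{-s}W>W/3$. In either case the mass on each side of $I$ is at least $\nu(I)$. So either $\Delta(I)\le0$ by Lemma \ref{lem:far}, or all the mass of $I$ lies in one child. Both alternatives give $\Delta(I)\le\omega(\lambda/2)$.

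Suppose now that $u<t$. Then $u<\ell/3$, and
\[
\Delta(I)\le F(u+t)-F(u)-F(t)=\Delta(I'),
\]
where $I':=[t,t+u]$ is taken in the half line. We have $\nu(I')\le F(2t)-F(t)\le F(t)$, and the children of the half line meeting $I'$ are shorter than $\lambda/2$. The same alternatives give $\Delta(I')\le\omega(\lambda/2)$.
\end{proof}

\begin{lem}\label{lem:lower}
For $y\in K$ and $r>0$ we have $\nu(B(y,r))\ge F(r)$.
\end{lem}

\begin{proof}
Write $B:=B(y,r)$. Among the half line and its descendants, let $J$ be the smallest which contains $y$ and has length at least $3r$. If $B$ contains an endpoint of $J$, it contains the part of $J$ within distance $r$ of that endpoint, and this part has mass $F(r)$. Otherwise $B$ lies in the interior of $J$, and $y$ belongs to a child $J'$ of $J$, of length $\ell<3r$ and mass $W$.

\emph{Case 1: $r<5\ell/12$ and $B\not\subset J'$.} Choose coordinates in which $J'=[0,\ell]$ and $y<r$. Let $d:=(r-\ell/3)/2<\ell/24$. Since $r<q^j$, \eqref{eq:shift} shows that
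\[
F_W(t+d)\ge F(t)\qquad(0\le t\le r).
\]
If $y\ge d$, then $B\supset[0,r+d]$ and we are done. If $y<d$, then $B\supset[-\ell/3-d,r]$. By (P), $B$ then contains an end interval of length $d$ of the neighboring child, whose length exceeds $3d$. Hence
\[
\nu(B)\ge F_W(r)+F(d)\ge F(r-d)+F(d)\ge F(r).
\]

\emph{Case 2: $r\ge5\ell/12$ or $B\subset J'$.} We first show that the children of $J$ cover a length of at least $6r/5$ in $B$. This is clear if $B\subset J'$. If $B$ contains a whole child, then every gap between children which meets $B$ is adjacent to a child contained in $B$. By (P), the children then cover at least $3/5$ of $B$. In the remaining situation $B$ meets at most one such gap, which is adjacent to $J'$, and the covered length is at least $2r-\ell/3\ge6r/5$.

By (P), each child meeting $B$ has length at most $6.3r$. Its mass divided by its length is therefore at least $q^{-1}(6.3r)^{s-1}\ge0.946\,q^{-1}r^{s-1}$. Its part in $B$ either contains one of its endpoints or has at least $2/3$ of its length. By Lemma \ref{lem:profile}, the mean density of this part is at least $0.94$ times that of the child. Thus
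\[
\nu(B)\ge1.2\cdot0.94\cdot0.946\,q^{-1}r^s\ge qr^s\ge F(r).\qedhere
\]
\end{proof}

Theorem \ref{thm:example} follows from \eqref{eq:F} and Lemmas \ref{lem:upper} and \ref{lem:lower}.

\section{Moving between transformations and measures}\label{sec:transfer}

\begin{prop}\label{prop:down}
In the setting of Theorem \ref{thm:main}, suppose that $\rho:=\rho(T,a)>1/2$. Then a one sided $\rho$-uniform measure exists, and $\rho\le2^{-s}$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of an orbit.} Fix $A$ with $0<m(A)<\infty$, and multiply $a_n$ by a constant so that $\lsup\Sigma_n(1_A)/a_n=1$. Egorov's theorem gives $D\subset A$ of positive measure on which, uniformly,
\begin{equation}\label{eq:egorov}
(\rho-o(1))a_n\le\Sigma_n(1_A)\le(1+o(1))a_n .
\end{equation}
Choose $x\in D$ at which Hopf's theorem holds for $1_D$ and $1_A$ in both time directions, and at which $\linf S_n(1_D)/a_n=0$. The latter holds a.e.\ by \eqref{eq:Aar}.

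Let $E:=\{i\in\ZZ:T^ix\in D\}$, let $\mu$ be counting measure on $E$, and put $N(R):=\mu[-R,R]$. Then $N(n-1)\asymp a_n$. The set $E\cap[-2R,2R]$ is covered by four balls of radius $R$ centered in $E$. So \eqref{eq:egorov} gives
\begin{equation}\label{eq:doubling}
N(2R)=O(N(R)).
\end{equation}
Fix $M\ge1$. By Hopf's theorem and \eqref{eq:doubling}, uniformly over intervals $I\subset[-2MR,2MR]$,
\[
\mu(I)=\frac{m(D)}{m(A)}\,\#\{i\in I\cap\ZZ:T^ix\in A\}+o(N(R)).
\]
With \eqref{eq:egorov}, this shows that
\begin{equation}\label{eq:compare}
\rho\,\mu(B(y,r))\le\mu(B(z,r))+o(N(R))
\end{equation}
uniformly for $y,z\in E\cap[-MR,MR]$ and $0\le r\le MR$. Bounded radii are included because $N(R)\to\infty$.

\emph{Step 2: for all large $R$, the set $E$ meets $\{R<|y|\le2R\}$.} Suppose that it does not. Let $[u,v]$ be the convex hull of $E\cap[-R,R]$, and let $r$ be the least radius of a ball centered in $E$ which contains it. Since $0\in E$, we have $r\le R$. The balls $B(u,r)$ and $B(v,r)$ meet $E$ only in $[u,v]$. As in Lemma \ref{lem:half}(i), they share at most two points of $E$. By \eqref{eq:compare},
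\[
2\rho N(R)\le N(R)+2+o(N(R)),
\]
which fails for large $R$.

Pick a point of $E$ in each of the sets $\{4^iR/2<|y|\le4^iR\}$, $1\le i\le n$. The balls of radius $R$ about these points are disjoint. Hence, for each $n$ and all large $R$,
\begin{equation}\label{eq:reverse}
N(4^{n+1}R)\ge nN(R)/2 .
\end{equation}

\emph{Step 3: tangent measures.} Put $\mu_R(\cdot):=\mu(R\,\cdot)/N(R)$. By \eqref{eq:doubling}, every sequence $R_j\to\infty$ has a subsequence along which $\mu_{R_j}$ converges vaguely. We call the limit $\nu$ a \emph{tangent}.

By \eqref{eq:compare} and \eqref{eq:reverse}, a tangent has no atoms, and so $\nu[-1,1]=1$. Each point of its support $K$ is a limit of points of $E/R_j$. Conversely, \eqref{eq:doubling} and \eqref{eq:compare} show that every subsequential limit of such points lies in $K$. In particular $0\in K$. Passing to the limit in \eqref{eq:compare}, we see that $\nu$ is $\rho$-uniform.

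By the choice of $x$, there are $n_j\to\infty$ with $\mu[0,n_j)=o(N(n_j))$. If $R_j/n_j\to0$ slowly enough, then $R_j\to\infty$ and, by \eqref{eq:doubling}, $\mu[0,n_j)=o(N(R_j))$. A tangent along $(R_j)$ vanishes on $(0,\infty)$. Its reflection is the required one sided measure.

\emph{Step 4: every tangent has arbitrarily long gaps.} Let $R\pi(R)$ be the length of a longest open subinterval of $[-R,R]$ missing $E$. This length is continuous and nondecreasing in $R$. Define $\pi_\nu$ in the same way from the support of a tangent $\nu=\lim\mu_{R_j}$. The convergence of supports gives $\pi(tR_j)\to\pi_\nu(t)$ for every $t>0$. So it is enough to show that $\varliminf_{R\to\infty}\pi(R)>0$. By Step 3, $\varlimsup_{R\to\infty}\pi(R)\ge1$.

Suppose that $\pi(R_j')\to0$ with $R'_j\to\infty$. Fix $n\ge1$, put $\eta:=2^{-n}$, and let $R_j$ be the least $R\ge R_j'$ with $\pi(R)=\eta$. For large $j$ we have $\pi\le\eta$ on $[R_j'\pi(R_j')/\eta,R_j]$. A tangent $\nu$ along $(R_j)$ therefore satisfies $\pi_\nu(1)=\eta$ and $\pi_\nu(\eta)\le\eta$.

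Divide $[-\eta,\eta]$ into $2^{n-1}$ intervals of length $4\eta^2$. The middle half of each meets $K$, so each contains a ball of radius $\eta^2$ centered in $K$. On the other hand, $\nu$ has a gap of length at least $\eta$, so Lemma \ref{lem:growth} applies. We obtain
\[
2^{n-1}\rho\,\nu(B(0,\eta^2))\le\nu(B(0,\eta))\le\rho^{-n-2}\nu(B(0,\eta^2)).
\]
Thus $(2\rho)^n<16$, which is false for large $n$.

\emph{Step 5: the growth of $a_n$.} By Step 4 and Lemma \ref{lem:growth}, every tangent satisfies $\nu(B(0,2^n))\le\rho^{-n-2}$. Hence $\varlimsup_{R\to\infty}N(2^nR)/N(R)\le\rho^{-n-2}$. It follows that
\[
s=\varlimsup_{R\to\infty}\frac{\log N(R)}{\log R}\le\frac{n+2}n\log_2\frac1\rho .
\]
Letting $n\to\infty$ gives $\rho\le2^{-s}$.
\end{proof}

\begin{prop}\label{prop:up}
Let $\nu$ be one sided and $\rho$-uniform, and let $a_n:=\sup_{y\in K}\nu(B(y,n))$. Then $a_n\to\infty$, and some infinite ergodic system satisfies \eqref{eq:hyp} with $\rho(T,a)\ge\rho$.
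\end{prop}

\begin{proof}
By \eqref{eq:power} and \eqref{eq:annulus}, $a_n=o(n)$ and $a_n\to\infty$. Multiply $\nu$ by a constant so that all intervals of length $1$ have mass less than $1$. For $i\ge1$ choose $y_i\in K$ with $\nu[0,y_i]=i$. The integers $z_i:=\lfloor y_i\rfloor$ are strictly increasing. The number of points $y_j$ in an interval differs from its mass by at most $1$. Consequently, for all $i$ and $n$,
\begin{equation}\label{eq:count}
\rho a_n-3\le\#\{j:|z_j-z_i|<n\}\le a_n+1 .
\end{equation}

Let $\varphi_i:=z_{i+1}-z_i$ for $i\ge1$, and $\varphi_i:=1$ for $i\le0$. Let $P$ be a weak limit point of the empirical measures along the forward shift orbit of $\varphi$ in the compact space $(\NN\cup\{\infty\})^\ZZ$. It is shift invariant. If $\varphi_i\ge n$, then by \eqref{eq:count} at $z_{i+1}$, at least the next $\rho a_n-4$ terms of $\varphi$ are less than $n$. So $P(\omega_0\ge n)=O(1/a_n)$, and $P$ is carried by $\NN^\ZZ$.

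For $\omega\in\NN^\ZZ$, let $Z_n(\omega)$ be the number of points of
\[
\{\ldots,-\omega_{-1}-\omega_{-2},\,-\omega_{-1},\,0,\,\omega_0,\,\omega_0+\omega_1,\ldots\}
\]
in $(-n,n)$. This depends only on the numbers $\min(\omega_i,n)$ with $|i|\le n$. So \eqref{eq:count} passes to the limit: $\rho a_n-3\le Z_n\le a_n+1$ for all $n$, $P$-a.e. Choose an ergodic component of $P$ with the same properties.

Let $T$ be the Kakutani tower over this component with height function $\omega_0$, and let $A$ be its base. Then $T$ is invertible, conservative, ergodic and measure preserving, and $\Sigma_n(1_A)=Z_n$ on $A$. This gives \eqref{eq:hyp} and $\rho(T,a)\ge\rho$. Since $Z_n=o(n)$, Birkhoff's theorem shows that the tower has infinite measure.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $s\le1$, we may assume that $\rho(T,a)>1/2$. Proposition \ref{prop:down} gives $\rho(T,a)\le2^{-s}$. Together with Theorem \ref{thm:geom}, it also gives $\rho(T,a)\le2^{-s_0}=0.57919\ldots$.
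\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Proposition \ref{prop:up} to the measure of Theorem \ref{thm:example}. We get $a_n\asymp n^s$ and $\rho(T,a)\ge2^{-s}$. Equality holds by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:best}]
The bounds follow from the two theorems, since $2^{-0.97}>0.5105$. By Propositions \ref{prop:down} and \ref{prop:up}, $\rho_*$ is the supremum of those $\rho$ for which a one sided $\rho$-uniform measure exists.

Take such measures $\nu_j$ with constants tending to $\rho_*$, and with distribution functions normalized by $F_j(1)=1$. Lemma \ref{lem:half}(ii) gives $F_j(2R)\le2F_j(R)$. As in \eqref{eq:reverse}, property \eqref{eq:annulus} gives $F_j(4^{n+1}R)\ge nF_j(R)/2$. Also, every interval of length $R$ has $\nu_j$-mass at most $2F_j(R)$. Hence a subsequence converges vaguely to a nonatomic measure, which is one sided and $\rho_*$-uniform. Now apply Proposition \ref{prop:up}.
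\end{proof}

\section{An application to horocyclic flows}

Let $S$ be a noncompact, nonelementary, convex cocompact hyperbolic surface, with critical exponent $\delta\in(0,1)$. Its horocyclic flow $(h^u)_{u\in\RR}$ preserves the infinite ergodic Burger--Roblin measure $m$ on $T^1S$ \cite{Bu,Ro}. By the work of Maucourant and Schapira \cite{MS}, there are constants $0<c_S\le C_S<\infty$ with the following property. For every continuous $f\ge0$ of compact support and $m$-a.e.\ $v$, the lower and upper limits of
\[
t^{-\delta}\int_{-t}^tf(h^uv)\,du\qquad(t\to\infty)
\]
are $c_S\int f\,dm$ and $C_S\int f\,dm$. Kosloff \cite{K} showed that $c_S/C_S$ stays away from $1$, uniformly in $S$. Theorem \ref{thm:main} gives an explicit bound, which tends to $1/2$ as $\delta\to1$.

\begin{cor}
For every such surface, $c_S/C_S\le2^{-\max\{\delta,\,s_0\}}$.
\end{cor}

\begin{proof}
Choose $f$ as above with $\int f\,dm=1$. Put $T:=h^1$ and $\tilde f:=\int_{-1/2}^{1/2}f\circ h^u\,du$, so that
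\[
\Sigma_n(\tilde f)=\int_{-(n-1/2)}^{n-1/2}f\circ h^u\,du .
\]
Almost everywhere, the limit points of $n^{-\delta}\Sigma_n(\tilde f)$ lie in $[c_S,C_S]$. The same holds on almost every ergodic component of $T$, and $\tilde f$ is integrable there. Such a component is conservative because $\Sigma_n(\tilde f)\to\infty$. It has infinite measure because $\Sigma_n(\tilde f)=o(n)$. Apply Theorem \ref{thm:main} to it with $a_n=n^\delta$.
\end{proof}

\end{document}
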